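# Scaling region of the structure-factor Tan relation in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the two-term Tan relation for the static structure factor of a two-component Fermi gas in its ground state. The remainder is smaller than the $1/(aq^2)$ term by a power of $q$, and its bound is independent of atom number, volume and ultraviolet cutoff. The result covers any scattering length $a\ne0$, any spin imbalance and any bounded external potential. It concerns the structure factor averaged over a momentum window whose relative width vanishes at large $q$. We also show that parallel-spin correlations contribute to neither term. No short-distance form of the many-body wave function is assumed.

---

A Fermi gas near a Feshbach resonance has no small parameter, so much of what is known about it rests on exact relations. Those of Tan [1] express short-distance correlations through a single thermodynamic quantity, the contact $\mathcal I$. For the spin-antiparallel static structure factor of $N$ atoms, Hu, Liu and Drummond [2] obtained

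$$S_{\uparrow\downarrow}(q)\simeq\frac{\mathcal I}{4Nq}\Big[1-\frac{4}{\pi aq}\Big].\tag{1}$$

They estimated its range of validity from an interpolation between the weak-coupling limits and from a second-order virial expansion. The relation has been used to measure the contact by Bragg spectroscopy [3].

Equation (1) also follows from the operator product expansion [4]. The next term of the pair correlation function [5] and the number of close triples [6] have since been worked out. These derivations assume the short-distance structure of the many-body state and do not bound the remainder. Moser and Seiringer [7] proved the two-term form of the pair correlation function for one atom interacting with a fixed number of fermions. They noted that it extends to general populations under a regularity assumption. Their remainder has no rate and is not uniform in $N$. Recently Goto [8] proved stability for all populations and the existence of the limiting energy density. To our knowledge, no bound on the error in Eq. (1) is known that survives $N\to\infty$.

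In this Letter we give such a bound at zero temperature. The difficulty is that the structure factor counts pairs. A cluster of $n$ atoms contributes $n^2$ pairs at an energy cost of only $n^{5/3}$, so a bound on the total energy is not enough. We first show that close triples cost energy in every state. We then make this statement local, by a localization that never breaks a pair, and deduce that close triples are rare in the ground state. The remaining isolated pairs obey a two-body equation, which yields both terms of Eq. (1).

*Model and main result.* — We set $\hbar=m=1$ and use a periodic cubic lattice of spacing $b$ and side $L$, as in Ref. [5]. We write $\int dx=b^3\sum_x$, $\delta_x$ for the lattice delta function, and $h=-\nabla^2/2$ with the nearest-neighbour Laplacian. The Green function of the infinite lattice, $-\nabla^2G=\delta_0$, is positive. It satisfies $G(0)\propto1/b$ and $G(r)=1/(4\pi|r|)+O(b^2/|r|^3)$ for $r\ne0$ [9]. The Hamiltonian is

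$$H=\sum_\sigma\int\psi_\sigma^\dagger h\psi_\sigma+g\int n_\uparrow n_\downarrow,\qquad \frac1g=\frac1{4\pi a}-G(0).\tag{2}$$

The zero-energy scattering solution $\omega=G-1/(4\pi a)$ obeys $(-\nabla^2+g\delta_0)\omega=0$ and $\omega(0)=1/|g|$.

Let $K=H-\sum_\sigma\int\mu_\sigma(x)n_\sigma(x)$, with arbitrary bounded $\mu_\sigma$. Let $\Psi$ be any normalized ground state of $K$ in Fock space, with eigenvalue $E_0$ and $N\ge1$ atoms. With $\Phi(x)=|g|\psi_\downarrow(x)\psi_\uparrow(x)$, the contact is

$$\mathcal I=\int\langle\Phi^\dagger\Phi\rangle=4\pi\Big\langle\frac{\partial H}{\partial(-1/a)}\Big\rangle .$$

The pair correlation functions, extended periodically in $r$, are

$$n^{(2)}_{\sigma\sigma'}(r)=\int dz\,\|\psi_{\sigma'}(z)\psi_\sigma(z+r)\Psi\|^2 .$$

Fix any $k_0\ge\max\{1/|a|,\,1/L,\,\sup|\mu_\sigma|^{1/2}\}$. Our main result is that there are absolute constants $A,\gamma,b_0>0$ such that, for $k_0b\le b_0$ and $b\le\ell\le1/k_0$,

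$$\int_{|r|\le\ell}\Big(\big|n^{(2)}_{\uparrow\downarrow}-\mathcal I\omega^2\big|+n^{(2)}_{\uparrow\uparrow}+n^{(2)}_{\downarrow\downarrow}\Big)dr\le AN(k_0\ell)^{2+\gamma}.\tag{3}$$

We define the structure factor at resolution $\Delta$ by

$$S_{\uparrow\downarrow}(q;\Delta)=\frac2N\int dr\,e^{-iq\cdot r-\Delta^2r^2/2}\,n^{(2)}_{\uparrow\downarrow}(r),\tag{4}$$

where the sum runs over the infinite lattice. By Poisson summation, this is the usual structure factor averaged over a Gaussian window of width $\Delta$. Put $\kappa=\gamma/(4+\gamma)$ and $\Delta=q(k_0/q)^\kappa$. We shall deduce that, for all $q\ge k_0$,

$$\Big|S_{\uparrow\downarrow}(q;\Delta)-\frac{\mathcal I}{4Nq}\Big[1-\frac4{\pi aq}\Big]\Big|\le A'\Big(\frac{k_0}q\Big)^{2+2\kappa}+o_b(1).\tag{5}$$

Here $A'$ is absolute, and $o_b(1)\to0$ as $b\to0$ at fixed $q$ and $k_0$, uniformly in $L$, $\mu_\sigma$ and $\Psi$. The thermodynamic and zero-range limits may therefore be taken in either order.

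From now on $k_0=1$ and $b$ is small. The symbols $c$, $C$, $\lesssim$ and $\asymp$ involve only absolute positive constants.

*Energy cost of close triples.* — Let $d_i$ be the smaller of $1$ and the distance from atom $i$ to its second-nearest neighbour, regardless of spin. A site holds at most two atoms, so $d_i\ge b$. We first prove the operator inequality

$$\sum_id_i^{-2}+\int\Phi^\dagger\Phi\lesssim H+C\hat N.\tag{6}$$

It is an analogue for resonant fermions of the nearest-neighbour bounds known for the free kinetic energy [10]. In this section $\Psi$ is an arbitrary state.

For real $f$, let $\psi_\sigma(f)=\int f\psi_\sigma$, an operator of norm $\|f\|_2$. For a constant $\lambda\ge1$, put $p=p^x_t=e^{-t(h+\lambda)}\delta_x$ and $u=-\partial_tp$. Define, as functions of $x$ and $t$,

$$R_\uparrow=2\psi_\uparrow(u)-\psi^\dagger_\downarrow(p)\Phi(x),\qquad R_\downarrow=2\psi_\downarrow(u)+\psi_\uparrow^\dagger(p)\Phi(x),\qquad T_\sigma=\psi_\sigma(p)\Phi(x),$$

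and let $\mathcal E=\frac12\sum_\sigma\int dx\int_0^\infty dt\,(R_\sigma^\dagger R_\sigma+T_\sigma^\dagger T_\sigma)$.

Expanding $\mathcal E$ gives three kinds of terms.

- The terms without $\Phi$ sum to $\sum_\sigma\int\psi_\sigma^\dagger(h+\lambda)\psi_\sigma$.
- The cross terms are a total derivative in $t$ and sum to $-2\int\Phi^\dagger\Phi/|g|$.
- The remaining terms combine through $\{\psi(p),\psi^\dagger(p)\}=\|p\|^2$.

Hence

$$H+\lambda\hat N=\mathcal E+\Big[G(0)-\frac1{4\pi a}-\int_0^\infty\|p\|^2dt\Big]\int\Phi^\dagger\Phi.\tag{7}$$

On the infinite lattice the time integral is $(-\nabla^2+2\lambda)^{-1}(0)$, which is at most $G(0)-c\sqrt\lambda$ for $\lambda\le b^{-2}$. The periodic images add at most a constant. We fix $\lambda$ so large that the bracket exceeds $1$.

Equation (7) recovers the stability that Goto obtained by reflection positivity [8], but we need the squares themselves. Squares containing a cubic fermionic operator have also been used for the dilute repulsive gas [11].

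The Fourier representation of $p$ gives, for $b^2\le t\le1$ and every fixed $M$,

$$\|p\|^2\asymp t^{-3/2},\qquad |p(y)|+t|u(y)|\lesssim t^{-3/2}\big(1+|x-y|/\sqrt t\big)^{-M}.$$

Also $p^x_t(x)\lesssim t^{-3/2}$ for $0<t\le2$, so that $\|\int_0^tp_s\,ds\|\lesssim t^{1/4}$.

Let $\Pi_j(y,\rho)$ project on configurations with at least $j$ atoms within distance $\rho$ of $y$. Let $n(\rho)$ be the mean number of atoms with $d_i\le\rho$. Then

$$\sum_\sigma\int dy\,\|\Pi_2(y,\rho)\psi_\sigma(y)\Psi\|^2\le n(\rho),$$

with equality for $\rho<1$. Take $t=\ell^2\le1$ and $\rho=\varepsilon\ell\ge b$, with $\varepsilon\le1/2$. Centring all kernels at $y$, we have the identities

$$\psi_\uparrow(y)=\psi_\uparrow(p)+\tfrac12\psi_\downarrow^\dagger\Big(\int_0^tp_s\,ds\Big)\Phi+\tfrac12\int_0^tR_\uparrow\,ds,$$

$$\|p\|^2\Phi=2\psi_\downarrow(p)\psi_\uparrow(u)-\psi_\downarrow(p)R_\uparrow+\psi_\downarrow^\dagger(p)T_\downarrow.$$

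Since $\Pi_2\psi^\dagger(f)=\Pi_2\psi^\dagger(f)\Pi_1$, they give

$$\begin{aligned}\|\Pi_2\psi_\uparrow(y)\Psi\|\lesssim{}&\|\Pi_2\psi_\uparrow(p)\Psi\|+t^{7/4}\|\Pi_1\psi_\downarrow(p)\psi_\uparrow(u)\Psi\|\\&+t\|R_\uparrow\Psi\|+t\|T_\downarrow\Psi\|+\int_0^t\|R_\uparrow\Psi\|\,ds,\end{aligned}\tag{8}$$

and likewise with the spins exchanged.

In the squares of the first two terms we use

$$\Pi_2(y,\rho)\le\sum_\sigma\int_{|x-y|\le\rho}\psi_\sigma^\dagger(x)\Pi_1(x,2\rho)\psi_\sigma(x)\,dx,\qquad \Pi_1(y,\rho)\le\sum_\sigma\int_{|x-y|\le\rho}n_\sigma(x)\,dx.$$

Move $\psi_\sigma(x)$ next to $\Psi$, and split $p$ and $tu$ into dyadic shells of outer radius $2^j\ell$ about $x$, $j\ge0$. The $j$-th pieces have norm $\lesssim2^{-3j}t^{-3/4}$.

In both terms we may now replace $\psi_\sigma(x)\Psi$ by $\Pi_2(x,2^j\ell)\psi_\sigma(x)\Psi$, where $j$ is the largest shell index that occurs. Indeed, either two atoms are removed from that ball, or one is removed and one is required to remain. The integral over $y$ at fixed $x$ supplies a factor $\rho^3$. Therefore

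$$\begin{aligned}n(\varepsilon\ell)\lesssim{}&\varepsilon^3\sum_{j\ge0}2^{-3j}n(2^j\ell)\\&+\sum_\sigma\int dy\Big[t^2\|R_\sigma\Psi\|^2+t^2\|T_\sigma\Psi\|^2+\Big(\int_0^t\|R_\sigma\Psi\|\,ds\Big)^2\Big].\end{aligned}\tag{9}$$

This also holds for $\varepsilon\ell<b$, where the left side vanishes.

Integrate Eq. (9) against $d\ell/\ell^3$ over $(0,1)$. For the last term use Hardy's inequality, $\int t^{-2}(\int_0^tf)^2dt\le4\int f^2dt$. The finite quantity $Y=\int_0^\infty n(\rho)\rho^{-3}d\rho=\frac12\langle\sum_id_i^{-2}\rangle$ then satisfies

$$\varepsilon^2Y\lesssim\varepsilon^3Y+\langle\mathcal E+\hat N\rangle.$$

A small fixed $\varepsilon$, together with Eq. (7), proves Eq. (6).

*Localization without breaking pairs.* — We next measure the energy from $E_0$. For any site $x_0$ and $0<\ell\le1$, we claim that

$$K-E_0\ge\sum_i\theta(x_i)\big(c\,d_i^{-2}-C\ell^{-2}\big),\qquad\theta(x)=e^{-|x-x_0|/\ell}.\tag{10}$$

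We use two elementary facts. The first is the lattice form of the IMS localization formula [12]. For real functions $F,\tilde F$ of the configuration $X$, and any wave function $\Psi$,

$$\mathrm{Re}\langle\tilde F\Psi,KF\Psi\rangle-\mathrm{Re}\langle\tilde FF\Psi,K\Psi\rangle=\frac1{4b^2}\sum_{X,X'}(\tilde F-\tilde F')(F-F')\,\mathrm{Re}\,\Psi^*\Psi'.\tag{11}$$

Here $X'$ differs from $X$ by one hop, and primes denote values at $X'$. We write $|\nabla F|^2=b^{-2}\sum_{X'}(F-F')^2$, so that for $\tilde F=F$ the right side is at most $\frac14\langle|\nabla F|^2\rangle$.

The second fact is a packing bound. A set of diameter less than $\rho$ contains at most two atoms with $d_i\ge\rho$. A ball of radius $R\ge\rho$ therefore contains $\lesssim(R/\rho)^3$ of them.

Fix $s\in[b,1]$ and an integer $j\ge0$, and put $D_i=\min(d_i,s)$. We label the atoms "in" or "out". An atom with angle $\alpha$ receives these labels with amplitudes $\cos\alpha$ and $\sin\alpha$. Let $\alpha(x)$ rise linearly from $0$ at $|x-x_0|\le js$ to $\pi/2$ at $|x-x_0|\ge(j+1)s$.

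Each $\uparrow$ atom has the angle $\alpha(x_i)$. For a $\downarrow$ atom $k$, let $r_k$ be the distance to the nearest $\uparrow$ atom, and put $\beta_k=(1-2r_k/D_k)_+$. If $\beta_k>0$, that $\uparrow$ atom is unique and we call it the partner of $k$. We give atom $k$ the angle

$$\alpha_k=(1-\beta_k)\,\alpha(x_k)+\frac\pi2\,\beta_k\,\mathbf 1[\text{the partner is out}].$$

For a labelling $\Lambda$, let $F_\Lambda(X)$ be the product of all amplitudes. Summing first over the $\downarrow$ labels shows that $\sum_\Lambda F_\Lambda^2=1$. Two atoms on the same site always carry the same label. Atoms within $(j-1)s$ of $x_0$ are always in, and atoms beyond $(j+2)s$ are always out.

To bound the localization cost, let atom $i$ hop. Sum over the $\downarrow$ labels first and use $\prod_k\cos\phi_k\ge1-\frac12\sum_k\phi_k^2$ for $|\phi_k|\le\pi/2$. This gives

$$\sum_\Lambda(F_\Lambda-F_\Lambda')^2\le[\alpha(x_i)-\alpha(x_i')]^2+\max\sum_k(\alpha_k-\alpha_k')^2.$$

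The maximum is over $\uparrow$ labels with nonzero amplitude in both configurations.

The hop changes $r_k$ and $D_k$ by at most $b$. If $D_k>3b$, it cannot replace one partner by another. Hence $|\alpha_k-\alpha_k'|\lesssim b/D_k$ in all cases. The change vanishes unless $|x_k-x_i|\le2D_k$ and $x_k$ lies within $3s$ of the sphere $|x-x_0|=js$.

Such atoms $k$ satisfy $D_k\ge D_i/3$. By the packing bound, only a bounded number of them have $D_k$ in any dyadic interval, so their $D_k^{-2}$ sum to $\lesssim D_i^{-2}$. Thus

$$\sum_\Lambda|\nabla F_\Lambda|^2\lesssim\sum_{i\in\mathcal S_j}D_i^{-2},\tag{12}$$

where $\mathcal S_j$ is the set of atoms within $5s$ of that sphere.

The function $F_\Lambda\Psi$ is antisymmetric among atoms of equal spin and label. It vanishes whenever atoms with different labels share a site. Its energy is therefore that of $K_{\rm in}+K_{\rm out}$.

We use $K_{\rm out}\ge E_0$, and apply Eq. (6) to $K_{\rm in}$. An atom within $(j-2)s$ of $x_0$ keeps all its neighbours closer than $s$. Equations (11) and (12) then give

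$$K-E_0\ge c\sum_{|x_i-x_0|\le(j-2)s}D_i^{-2}-C\sum_{i\in\mathcal S_j}D_i^{-2}-\frac C{s^2}\sum_{|x_i-x_0|\le(j+2)s}1.\tag{13}$$

Average this over $j$ with weights $(1-e^{-\varepsilon})e^{-\varepsilon j}$, and put $\ell=s/\varepsilon$. In the three sums, atom $i$ acquires weights $\gtrsim\theta(x_i)$, $\lesssim\varepsilon\theta(x_i)$ and $\lesssim\theta(x_i)$, respectively. For small fixed $\varepsilon$ the first sum absorbs the second. Since $D_i\le d_i$, this proves Eq. (10) for $\ell\ge b/\varepsilon$. For smaller $\ell$, the right side of Eq. (10) is nonpositive once $C$ is large, because $d_i\ge b$.

*Close triples in the ground state.* — From here on $\Psi$ is the ground state. Comparison with the vacuum gives $E_0\le0$, so $\langle H\rangle\le N$. By Eq. (6),

$$\Big\langle\sum_id_i^{-2}\Big\rangle+\mathcal I\lesssim N.\tag{14}$$

We now improve the exponent. Let $\mathcal N_3(\ell)$ be the mean number of triples of atoms with diameter at most $\ell$. We show that, for some absolute $\gamma_1\in(0,1)$,

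$$\mathcal N_3(\ell)\lesssim N\ell^{2+\gamma_1},\qquad\ell\le1/20.\tag{15}$$

The argument combines a local moment bound of Ruelle's type [13] with a self-improvement of Gehring's type [14].

For $10b\le\ell\le1$, define

$$N_\theta=\sum_i\theta(x_i),\qquad Q=\ell^2\sum_i\theta(x_i)d_i^{-2},\qquad F=(N_\theta-\tfrac52)_+,\qquad\mathcal P=\mathbf 1[N_\theta>\tfrac94].$$

One hop changes $N_\theta$ by less than $1/4$, so $|\nabla F|^2\lesssim\ell^{-2}N_\theta\mathcal P$. Applying Eqs. (10) and (11) to $F\Psi$ gives

$$\langle F^2(cQ-CN_\theta)\rangle\lesssim\langle N_\theta\mathcal P\rangle.$$

By the packing bound, $Q\ge M^2(N_\theta-CM^3)$ for every $M\ge1$. A large fixed $M$ yields $\langle F^2(Q+N_\theta)\rangle\lesssim\langle N_\theta^2\mathcal P\rangle$. Absorbing the large values of $N_\theta$ into the left side, we obtain

$$\langle F^2Q\rangle+\langle N_\theta^3\mathcal P\rangle\lesssim\langle\mathcal P\rangle.\tag{16}$$

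If $\mathcal P=1$, the atoms other than the two nearest to $x_0$ contribute at least $1/4$ to $N_\theta$. Each of them has $d_i\le2|x_i-x_0|$. Consequently

$$\ell^{-3}\int dx_0\,\langle\mathcal P\rangle\lesssim J(\ell)\equiv\Big\langle\sum_ie^{-d_i/4\ell}\Big\rangle.$$

Conversely, three atoms within $\ell/10$ of $x_0$ force $F>1/5$. Integrating Eq. (16) over $x_0$ therefore gives

$$\ell^2\Big\langle\sum_{d_i\le\ell/20}d_i^{-2}\Big\rangle+\mathcal N_3(\ell/20)\lesssim J(\ell).\tag{17}$$

For $\ell<10b$ the left side vanishes, so Eq. (17) holds for all $\ell\le1$.

Multiply Eq. (17) by $\gamma_1\ell^{-3-\gamma_1}$ and integrate over $(0,1)$. The first term becomes

$$\Big\langle\sum_{d_i\le1/20}d_i^{-2}\big[(20d_i)^{-\gamma_1}-1\big]\Big\rangle.$$

The right side is $\lesssim\gamma_1Y_1$, where $Y_1=\langle\sum_id_i^{-2-\gamma_1}\rangle$ is finite. With Eq. (14), this reads $Y_1\lesssim\gamma_1Y_1+N$, and the constant does not depend on $\gamma_1\le1$. For small $\gamma_1$ we get $Y_1\lesssim N$, and hence $J(\ell)\lesssim N\ell^{2+\gamma_1}$. Equation (17) now proves Eq. (15).

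At $\ell=1$, Eq. (16) also gives $\int dx_0\langle N_\theta^2\rangle\lesssim N$. By the Cauchy–Schwarz inequality, for every $r'$,

$$\int_{|r-r'|\le1}n^{(2)}_{\sigma\sigma'}(r)\,dr\lesssim N.\tag{18}$$

*Isolated pairs.* — Consider the Fock-space vector $\chi(y,z)=\psi_\downarrow(z)\psi_\uparrow(y)\Psi$. Put $r=y-z$ and $\rho=|r|+b$. We work in $|r|\le4r_0$, where $r_0$ is a small absolute constant. There $\omega\asymp1/\rho$ and $|\nabla\omega|\lesssim\rho^{-2}$.

Let $D$ be the distance from $z$ to the nearest remaining atom, and $\nu$ the number of remaining atoms within $8\rho$ of $z$. Define

$$\eta=\min\{1,(D/\rho-2)_+\},\qquad v=\eta\chi/\omega,\qquad m(r)=\int dz\,\|v\|^2,\qquad\tau(r)=\rho^{-2}\int dz\,\langle\chi,\nu\chi\rangle.$$

Counting the hops of all atoms, $|\nabla\eta|^2\lesssim\nu/\rho^2$. Since $1-\eta^2\le\nu$, and by Eq. (15) summed over dyadic shells,

$$0\le n^{(2)}_{\uparrow\downarrow}-\omega^2m\le\rho^2\tau,\qquad\int_{|r|\le s}\tau\,dr\lesssim Ns^{\gamma_1}\quad(b\le s\le4r_0).\tag{19}$$

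At $r=0$ we have $n^{(2)}_{\uparrow\downarrow}=\mathcal I\omega(0)^2$, so Eq. (19) implies

$$0\le\mathcal I-m(0)\lesssim Nb^{1+\gamma_1}.\tag{20}$$

The Schrödinger equation reads $(K_2-\mu+W)\chi=0$, where

$$K_2=h_y+h_z+g\delta_0(r)+B,\qquad\mu=\mu_\uparrow(y)+\mu_\downarrow(z).$$

The operator $W$ is the interaction of the pair with the remaining atoms, and it vanishes wherever $\eta\ne0$. The operator $B$ is $K-E_0$ acting on the remaining atoms. It is nonnegative, a property familiar from Schrödinger inequalities for atomic densities [15].

Because $\omega$ solves the zero-energy equation, $\langle\omega v_1,K_2\omega v_2\rangle=\int e[v_1,v_2]\,dr$, with

$$e[v_1,v_2](r)=\int dz\Big\{\frac1{4b^2}\sum\omega\omega'\langle v_1-v_1',v_2-v_2'\rangle+\omega^2\langle v_1,Bv_2\rangle\Big\}.$$

The sum runs over the twelve hops of $y$ and $z$. We write $e=e[v,v]\ge0$, and

$$E(s)=\int_{|r|\le s}e\,dr,\qquad P(s)=\int_{|r|\le s}\omega^2m\,dr.$$

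Let $f(r)$ be real and supported in $|r|\le3r_0$. Summation by parts gives

$$\mathrm{Re}\langle f\omega v,K_2\omega v\rangle=\int\big(fe+\tfrac12\omega^2m\,\mathcal Lf\big)dr,\qquad\mathcal Lf=\omega^{-1}(-\nabla^2+g\delta_0)(\omega f).$$

The left side can also be evaluated from the Schrödinger equation and Eq. (11), with $\tilde F=f\eta$ and $F=\eta$. Hence

$$\Big|\int\big(fe+\tfrac12\omega^2m\,\mathcal Lf\big)dr\Big|\lesssim\int\big[(|f|+\rho|\nabla f|)\,\tau+|f|\,\omega^2m\big]dr.\tag{21}$$

If $\eta\ne0$, the atom at $y$ is the unique nearest neighbour of the atom at $z$. Thus $P(4r_0)\le N$. A smooth $f\ge0$ equal to $1$ on $|r|\le2r_0$ then gives $E(2r_0)\lesssim N$.

Now let $w$ be any real function with $|w|\le1$, supported in $|r|\le\ell$, where $b\le\ell\le r_0/8$. Set

$$U=G*(w\omega)-G\int w\omega.$$

Using $g\omega(0)=-1$, one finds the exact identity

$$\omega^2\mathcal L(U/\omega)=w\omega^2-\delta_0\int w\omega^2.$$

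The asymptotics of $G$ bound its first and second differences by $C\rho^{-2}$ and $C\rho^{-3}$. This gives two sets of estimates.

- For $|r|\ge4\ell$, we have $|U|+\rho|\nabla U|\lesssim\ell^3/\rho^2$.
- For $|r|\le4\ell$, the convolution is $O(\ell)$, its gradient is $O(1+\ln(1+\ell/\rho))$, and $\int w\omega=O(\ell^2)$.

Let $f$ be $U/\omega$, cut off smoothly between $r_0$ and $3r_0/2$. Then $|f|+\rho|\nabla f|\lesssim\ell^2/(1+\rho/\ell)$, and $|\mathcal Lf|\lesssim\ell^3$ in the cutoff region. Equation (21) becomes

$$\Big|\int w\omega^2[m-m(0)]\,dr\Big|\lesssim\ell^2\int_{|r|\le2r_0}\frac{e+\tau+\omega^2m}{1+\rho/\ell}\,dr+N\ell^3.\tag{22}$$

The right side is $\lesssim N\ell^2$ by the bounds already obtained. Taking $w=1$ on the ball and using $m(0)\le\mathcal I\lesssim N$ gives $P(\ell)\lesssim N\ell$.

To resolve the $1/a$ term, we must also show that $E(s)$ decays as a power of $s$. We use Widman's hole-filling method [16]. Let $10b\le s\le r_0/5$, and let $f\ge0$ be a smooth cutoff equal to $1$ for $|r|\le s$ and to $0$ for $|r|\ge2s$. Let $\bar v(z)$ be the average of $v(z+r,z)$ over $8s\le|r|\le9s$.

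On the support of $\bar v$ we have $D>16s$. Hence $\eta=1$ on the support of $f\bar v$ and one hop away from it. This gives exactly

$$\langle f\omega\bar v,(K_2-\mu)\omega v\rangle=0.$$

Subtract this from the identity that led to Eq. (21). The terms containing $\mu$ are $\lesssim P(9s)\lesssim Ns$, so

$$\mathrm{Re}\int e[f(v-\bar v),v]\,dr\lesssim Ns^{\gamma_1}.\tag{23}$$

The left side equals $\int fe$ plus two corrections. Both are controlled by the energy $E_{\mathcal A}=E(10s)-E(s/2)$ in the annulus $\mathcal A=\{s/2<|r|\le10s\}$.

The first correction is $-\mathrm{Re}\int f\,e[\bar v,v]$. A shift of $z$ at fixed $r$ consists of two hops, and $B\ge0$. Convexity therefore gives

$$\int f\,e[\bar v,\bar v]\,dr\lesssim s\int dz\,\big(\|\nabla_z\bar v\|^2+\langle\bar v,B\bar v\rangle\big)\lesssim E_{\mathcal A}.$$

By the Cauchy–Schwarz inequality, this correction is at most $\frac12\int fe+CE_{\mathcal A}$ in modulus.

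The second correction contains $\nabla f$ and is supported in $\mathcal A$. The Poincaré inequality in $r$, at fixed $z$, gives

$$\int dz\int_{\mathcal A}dr\,\omega^2\|v-\bar v\|^2\lesssim s^2E_{\mathcal A}.$$

So this correction is $\lesssim E_{\mathcal A}$ as well.

Equation (23) now gives $E(s/2)\le C[E(10s)-E(s/2)]+CNs^{\gamma_1}$, that is,

$$E(s/2)\le\frac C{C+1}E(10s)+Ns^{\gamma_1}.\tag{24}$$

Iteration yields $E(s)\lesssim Ns^\gamma$ for $b\le s\le2r_0$, with an absolute $\gamma\in(0,\gamma_1)$.

Insert this in Eq. (22), sum over dyadic shells, and choose $w=\mathrm{sgn}[m-m(0)]$ on the ball. We obtain

$$\int_{|r|\le\ell}\omega^2|m-m(0)|\,dr\lesssim N\ell^{2+\gamma}.$$

Equations (19) and (20), together with $\int_{|r|\le\ell}\omega^2\lesssim\ell$, turn this into the antiparallel part of Eq. (3).

For parallel spins we repeat the definitions with $\omega=1$ and without the term $g\delta_0$. Equations (19) and (21) are unchanged, and again $P(4r_0)\le N$. Put $I(s)=\int_{|r|\le s}m\rho^{-2}dr$.

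The lattice Hardy inequality states that $\int|\xi|^2\rho^{-2}\lesssim\int|\nabla\xi|^2$ for finitely supported $\xi$ [17]. Apply it to $v$ cut off between $s$ and $2s$. Bound the resulting energy $E(3s)$ by Eq. (21), with a cutoff between $3s$ and $4s$. For $10b\le s\le r_0/2$ this gives

$$I(s)\lesssim I(5s)-I(s/2)+P(4s)+Ns^{\gamma_1}.$$

At $s=r_0/2$ the right side is $\lesssim N$, and hence $P(s)\lesssim Ns^2$. The iteration used for Eq. (24) then gives $I(s)\lesssim Ns^\gamma$, after reducing $\gamma$ if necessary. With Eq. (19), this proves the parallel part of Eq. (3).

For $\ell$ between a fixed constant and $1$, Eq. (3) follows from Eqs. (14) and (18). Its proof is now complete.

*Universal scaling region.* — Let $1\le\Delta\le q$ and $b\le1/\Delta$, and split the integral (4) into dyadic shells. Use Eq. (3) for $|r|\le1$, and Eqs. (14) and (18) beyond. Replacing $n^{(2)}_{\uparrow\downarrow}$ by $\mathcal I\omega^2$ then changes $S_{\uparrow\downarrow}$ by $O(\Delta^{-2-\gamma})$.

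The remaining lattice sum does not depend on $L$ or on the state, and its prefactor $\mathcal I/N$ is bounded. By dominated convergence, it tends as $b\to0$ to the integral with $\omega=(1/r-1/a)/4\pi$. We use

$$\int_0^\infty\frac{\sin qr}r\,e^{-\Delta^2r^2/2}dr=\frac\pi2\,\mathrm{erf}\frac q{\sqrt2\Delta},\qquad\int_0^\infty\sin(qr)\,e^{-\Delta^2r^2/2}dr=\frac1q+O\Big(\frac{\Delta^2}{q^3}\Big).$$

The constant term of $\omega^2$ contributes $O(\Delta^{-3})$. Restoring $k_0$, we find

$$S_{\uparrow\downarrow}(q;\Delta)=\frac{\mathcal I}{4Nq}\Big[\mathrm{erf}\frac q{\sqrt2\Delta}-\frac4{\pi aq}\Big]+O\Big(\frac{k_0^{2+\gamma}}{\Delta^{2+\gamma}}+\frac{k_0^2\Delta^2}{q^4}\Big)+o_b(1).\tag{25}$$

For $\Delta=q(k_0/q)^\kappa$, both errors equal $(k_0/q)^{2+2\kappa}$, and the error function approaches $1$ faster than any power. This proves Eq. (5).

The same splitting shows that the parallel-spin correlations contribute only $O((k_0/q)^{2+2\kappa})$. The total structure factor therefore equals $1$ plus the right side of Eq. (1), within the same error. At this resolution, this justifies the approximation $S_{\uparrow\uparrow}\simeq1$ made in Ref. [2].

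The scaling region thus begins at a multiple of $k_0$ that does not grow with the system. Near unitarity, $k_0$ and $\mathcal I/N$ are of order $k_F$, and the relative error is $O((k_F/q)^{1+2\kappa})$. On the BEC side the condition is $q\gg1/a$. Deep on the BCS side, our condition $q\gg1/|a|$ is stronger than the expected $q\gg k_F$.

*Conclusion.* — We have proved both terms of the structure-factor Tan relation for the interacting ground state, with a power-law remainder that is uniform in atom number, volume and cutoff. The proof also gives a many-body Hardy inequality for the resonant gas, Eq. (6), and a uniform bound on close triples, Eq. (15).

The result has three limits. First, the constants and the exponent $\gamma$ have not been computed, so Eq. (5) is not yet a numerical error bar. The formal expansion of Ref. [5] suggests $\gamma=1$. Second, we have not proved the relation without momentum averaging. Some averaging appears unavoidable in this generality, since the allowed periodic potentials produce Bragg peaks. Third, the proof uses $K\ge E_0$ and does not cover positive temperature.

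**References**

[1] Tan S., *Ann. Phys.* **323** (2008) 2952, 2971, 2987.

[2] Hu H., Liu X.-J. and Drummond P. D., *EPL* **91** (2010) 20005; arXiv:1003.3511.

[3] Kuhnle E. D. *et al.*, *Phys. Rev. Lett.* **105** (2010) 070402; Hoinka S. *et al.*, *Phys. Rev. Lett.* **110** (2013) 055305.

[4] Braaten E. and Platter L., *Phys. Rev. Lett.* **100** (2008) 205301; Hofmann J. and Zwerger W., *Phys. Rev. X* **7** (2017) 011022.

[5] Werner F. and Castin Y., *Phys. Rev. A* **86** (2012) 013626.

[6] Werner F. and Leyronas X., arXiv:2211.09765.

[7] Moser T. and Seiringer R., *Commun. Math. Phys.* **356** (2017) 329.

[8] Goto Y., arXiv:2612.22150.

[9] Lawler G. F. and Limic V., *Random Walk: A Modern Introduction* (Cambridge University Press) 2010, Theorem 4.3.1.

[10] Lieb E. H. and Yau H.-T., *Commun. Math. Phys.* **118** (1988) 177.

[11] Giacomelli E. L., Hainzl C., Nam P. T. and Seiringer R., *The Huang–Yang conjecture for the low-density Fermi gas*, preprint (2025).

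[12] Simon B., *Ann. Inst. Henri Poincaré A* **38** (1983) 295.

[13] Ruelle D., *Commun. Math. Phys.* **18** (1970) 127.

[14] Gehring F. W., *Acta Math.* **130** (1973) 265.

[15] Hoffmann-Ostenhof M. and Hoffmann-Ostenhof T., *Phys. Rev. A* **16** (1977) 1782.

[16] Widman K.-O., *Manuscripta Math.* **5** (1971) 299.

[17] Kapitanski L. and Laptev A., *J. Spectr. Theory* **6** (2016) 837.
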